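\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gr}{gr}
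\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\HMF}{HMF^{gr}}

\title{Perverse schobers and homogeneous coordinate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koseki and Ouchi attached to a Calabi--Yau hypersurface a perverse schober on $\bP^1$ whose decategorification is an intersection complex. We give a short proof of their theorem, with the same categories and functors, using graded modules over the homogeneous coordinate ring. The Orlov equivalence is not assumed: we deduce it from the monodromy relation, which comes from a single exact triangle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Results}
Perverse schobers, due to Kapranov--Schechtman \cite{KS}, are analogues of perverse sheaves with categories in place of vector spaces. On a curve, a schober is a local system of categories together with a spherical functor at each puncture, whose twist accounts for the local monodromy.

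Let $n\ge1$, and let $X=(W=0)\subset\bP^{n+1}$ be smooth of degree $n+2$. Put $U=\bP^1\setminus\{0,1,\infty\}$, and let $a,b$ be the standard generators of $\pi_1(U,x^-)$ going around $\infty$ and $1$. Mirror symmetry leads to the following action on $D^b(X)$, where $\ST_{\mcO_X}$ is the spherical twist:
\begin{equation}\label{eq:LS}
a\mapsto(-)\otimes\mcO_X(1),\qquad b\mapsto\ST_{\mcO_X}.
\end{equation}
It induces a local system $L$ on $U$, whose fiber is the subalgebra $\Lambda_H(X)$ of $H^*(X,\bQ)$ generated by the hyperplane class.

Choose a hyperplane $j\colon\bC^{n+1}\hookrightarrow\bC^{n+2}$ cutting out a smooth divisor $i\colon C\hookrightarrow X$. Write $\HMF(-)$ for the homotopy category of graded matrix factorizations, and $\psi\colon D^b(X)\to\HMF(W)$ for Orlov's functor, recalled in (\ref{eq:psi}). We give a new proof of the main theorem of Koseki--Ouchi.

\begin{thm}[{\cite[Theorems 1.1, 5.7 and 6.7]{KO}}]\label{thm:main}
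The functor $\psi$ is an equivalence, and there is a perverse schober $\fP$ on $(\bP^1,\{0,1,\infty\})$ such that:
\begin{enumerate}
\item Over $U$, it is the local system (\ref{eq:LS}). At a second base point $x^+$, joined to $x^-$ by a path $\gamma$, its fiber is $\HMF(W)$, and $\gamma$ acts by $\psi$.
\item Its spherical functors and signs are
\begin{align*}
S_\infty&=i_*\colon D^b(C)\to D^b(X), &\epsilon_\infty&=1,\\
S_1&=(-)\otimes\mcO_X\colon D^b(\pt)\to D^b(X), &\epsilon_1&=1,\\
S_0&=\psi^{-1}j_*\colon\HMF(W|_{\bC^{n+1}})\to D^b(X), &\epsilon_0&=-1.
\end{align*}
\item Its decategorification is the intersection complex $\IC(L)$, and is Verdier self-dual.
\end{enumerate}
\end{thm}

Part (3) is stated in \cite{KO} for $n\ge2$. For $n=1$, see Remark \ref{rmk:compare}.

\subsection{Idea of proof}
Let $A$ and $B$ be the homogeneous coordinate rings of $X$ and $C$. Both $D^b(X)$ and $\HMF(W)$ are quotients of $D^b(\gr A)$, the second one by the perfect complexes. We compute before passing to these quotients.

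First, restriction of scalars from $B$ to $A$ is spherical. Its two quotients are the functors at $\infty$ and at $0$.

Second, put $\Gamma_{\ge w}F=\bigoplus_{m\ge w}\dR\Gamma(F(m))$. Multiplication of sections gives an exact triangle
\[
\dR\Gamma(F)\otimes A\to\Gamma_{\ge0}F\to\Gamma_{\ge1}\ST_{\mcO_X}(F).
\]
Modulo perfect complexes, this is the relation among the three monodromies. It is proved without knowing that $\psi$ is an equivalence, and it reduces that fact to a statement about the one object $\mcO_X$.

Third, we decategorify by Hilbert polynomials. Part (3) can then be read off from a table. At the point $0$, it comes down to the fact that a polynomial is determined by its first difference and its value at zero.

\subsection{Related works}
The theorem and the choice of the three functors are due to Koseki--Ouchi. They quote the equivalence $\psi$ and the monodromy relation from \cite{Orl} and \cite[Proposition 5.8]{BFK12}, and reprove both by variation of GIT \cite{BFK19} and Kn\"orrer periodicity. They also use obstruction theory to construct the local system, Orlov's semiorthogonal decomposition of $\HMF(W|_{\bC^{n+1}})$ to decategorify, and Serre functors and Calabi--Yau schobers to prove self-duality. Our proof uses none of these results. Beyond generalities on dg categories and perverse sheaves, we quote the Seidel--Thomas twist and the two classical descriptions of quotient categories in Theorem \ref{thm:quot}. Barbacovi's gluing theorem \cite{Bar} also produces a spherical functor at $0$, but does not identify its source with matrix factorizations.

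Several ingredients have earlier sources. The functor $\Gamma_{\ge w}$, and the splitting of a free complex by the degrees of its generators, are Orlov's \cite[Section 2]{Orl}. The cone in the triangle above appears in Keller--Murfet--Van den Bergh \cite[Lemma 5.2.1]{KMV}, the work closest to our Section \ref{sec:orlov}. There and in \cite{BFK12} the relation is derived from Orlov's decompositions, whereas we argue in the opposite direction. That a divisor gives a spherical functor is well known; see \cite[Section 2.2]{Add}, and \cite[Section 3.1]{Seg} for rings. Ueda \cite{Ued} studied $j_*$ as restriction of scalars, and Galinat \cite{Gal} computed $\psi(\mcO_X)$ and $\psi(\mcO_X(-1))$. Lemma \ref{lem:IC} is standard; compare \cite[Proposition 3.2]{DonA}.

\subsection{Plan of the paper}
Section \ref{sec:review} collects definitions, and Section \ref{sec:graded} treats the two quotients. Theorem \ref{thm:main} is proved in Sections \ref{sec:construct} and \ref{sec:decat}, using two properties of $\psi$. These are established in Section \ref{sec:orlov}, which does not depend on Sections \ref{sec:construct} and \ref{sec:decat}.

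\begin{NaC}
The ground field is $\bC$, and perverse sheaves have rational coefficients. Graded modules are shifted by $M(1)_m=M_{m+1}$. For graded modules, $\dR\Hom$ includes all internal degrees, while $\Hom$ and $\Hom^*(M,N)=\bigoplus_r\Hom(M,N[r])$ refer to degree-preserving morphisms in the derived category. Statement numbers in \cite{KMV, KO, Orl} are those of the arXiv versions.
\end{NaC}

\section{Quick review on perverse schobers}\label{sec:review}

\subsection{Spherical functors}
Derived categories carry their standard dg enhancements, quotients are dg quotients, and functors are quasi-functors. The quasi-functors out of a quotient $\mcD/\mcN$ form the full subcategory of quasi-functors out of $\mcD$ that kill $\mcN$ \cite[Theorem 1.6.2]{Dri}. So adjunctions and exact triangles of functors pass to quotients whenever the functors involved do.

\begin{defin}[\cite{AL}]
Let $S\colon\mcC\to\mcD$ have a left adjoint $S^L$ and a right adjoint $S^R$. It is \emph{spherical} if its \emph{twist} $T=\Cone(SS^R\to\id)$ and its \emph{cotwist} $\Cone(\id\to S^RS)[-1]$ are equivalences.
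\end{defin}

In that case $T^{-1}\simeq\Cone(\id\to SS^L)[-1]$ by \cite[Proposition 5.3]{AL}.

We have $\omega_X\simeq\mcO_X$ and $\dR\Gamma(\mcO_X)=\bC\oplus\bC[-n]$. By Seidel--Thomas \cite{ST}, this implies that
\[
\ST_{\mcO_X}(F)=\Cone\bigl(\dR\Gamma(F)\otimes\mcO_X\to F\bigr)
\]
is an autoequivalence. Thus $S_1$ is spherical, with twist $\ST_{\mcO_X}$ and cotwist $[-n-1]$.

\subsection{Perverse schobers on the sphere}\label{ss:schober}
A local system of categories is an action of the fundamental groupoid. The groupoid $\pi_1(U,\{x^\pm\})$ is free on $a,b,\gamma$, so any choice of equivalences for these paths defines an action. Indeed, let a reduced word act by the corresponding composite of the equivalences and their adjoint inverses, and compose words by cancelling adjacent inverse letters. Two cancellations overlap only in a subword $gg^{-1}g$, where they agree by the triangle identities.

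Fix arcs from $x^-$ to $1,\infty,0$ whose loops are $b$, $a$, $(ba)^{-1}$. Relative to these arcs, the definition of \cite{KS, DonB}, with the signs introduced in \cite[Section 3.3]{KO}, reads as follows. The data for other arcs are obtained from these by braid mutations.

\begin{defin}\label{def:schober}
A \emph{perverse schober} on $(\bP^1,\{0,1,\infty\})$ is given by spherical functors $S_p\colon\mcD_p\to\mcD$ between idempotent complete pre-triangulated dg categories, signs $\epsilon_p=\pm1$, and an isomorphism
\[
T_1^{\epsilon_1}\,T_\infty^{\epsilon_\infty}\,T_0^{\epsilon_0}\simeq\id,
\]
where $T_p$ is the twist of $S_p$. Its local system has monodromy $T_p^{\epsilon_p}$ around $p$.
\end{defin}

\section{Graded singularity categories}\label{sec:graded}

\subsection{Two quotients}
Let $\ell$ be a linear equation for the hyperplane $j$, and put
\[
Q=\bC[x_1,\dots,x_{n+2}],\quad A=Q/(W),\quad B=A/(\ell),\quad \fm=A_{\ge1},\quad k=A/\fm .
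\]
Let $\gr A$ be the category of finitely generated graded $A$-modules. Let $\Dsg(A)$ be the quotient of $D^b(\gr A)$ by the \emph{perfect} complexes, that is, by the bounded complexes of finitely generated graded free modules.

\begin{thm}\label{thm:quot}
The following hold, and likewise for $B$, $C$ and $W|_{\bC^{n+1}}$.
\begin{enumerate}
\item \textup{(\cite{Ser}, \cite[Theorem 3.2]{Miy})} Sheafification $M\mapsto\widetilde M$ identifies $D^b(X)$ with the quotient of $D^b(\gr A)$ by the complexes with finite-dimensional cohomology.
\item \textup{(\cite{Eis, Buc}, \cite[Section 3]{Orl})} Taking cokernels is an equivalence $\HMF(W)\simeq\Dsg(A)$.
\end{enumerate}
\end{thm}

Neither statement involves the Calabi--Yau condition. In \cite{KO}, the functor $j_*$ is defined on the model of $\HMF$ by factorizations with coherent terms. In that model, the inverse of (2) is the dg functor that regards a module $M$ as the factorization $(0\to M\to0)$ and totalizes complexes. It commutes with degree shifts and with restriction of scalars. We may therefore identify $\HMF$ with $\Dsg$, so that $j_*\colon\Dsg(B)\to\Dsg(A)$ is restriction of scalars. We write $\tau$ for the degree shift $(1)$ on these categories.

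For $E\in D^b(X)$, the complex
\[
\Gamma_{\ge w}E=\bigoplus_{m\ge w}\dR\Gamma(X,E(m))
\]
lies in $D^b(\gr A)$ and has sheafification $E$, by Serre's finiteness and vanishing theorems. Orlov's functor is the composite
\begin{equation}\label{eq:psi}
\psi\colon D^b(X)\xrightarrow{\ \Gamma_{\ge1}\ }D^b(\gr A)\to\Dsg(A).
\end{equation}
The same formula defines $\psi_C\colon D^b(C)\to\Dsg(B)$, and $j_*\psi_C\simeq\psi\, i_*$ by construction. Since $\deg W=n+2$, the cohomology of line bundles on $\bP^{n+1}$ gives
\begin{equation}\label{eq:van}
A_m\xrightarrow{\sim}\dR\Gamma(\mcO_X(m))\qquad\text{for } m\ge1.
\end{equation}

\subsection{The hyperplane section}

\begin{prop}\label{prop:sph}
The functors $i_*$ and $j_*$ are spherical, with twists $(-)\otimes\mcO_X(1)$ and $\tau$, respectively.
\end{prop}

\begin{proof}
Restriction of scalars $f_*\colon D^b(\gr B)\to D^b(\gr A)$ has the adjoints $f^*=B\otimes^\dL_A(-)$ and $f^!=\dR\Hom_A(B,-)$. The resolution
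\[
0\to A(-1)\xrightarrow{\ \ell\ }A\to B\to0
\]
gives $f^!\simeq f^*(1)[-1]$. Applying $\dR\Hom_A(-,M)$ to it gives the functorial triangle
\[
f_*f^!M\to M\to M(1).
\]
So the twist of $f_*$ is $(1)$.

The unit $N\to f^!f_*N=\dR\Hom_B(B\otimes_A^\dL B,N)$ is induced by the multiplication $B\otimes^\dL_AB\to B$. The fiber of the multiplication has only one cohomology bimodule, namely $\Tor_1^A(B,B)=\ell A/\ell^2A\simeq B(-1)$ in degree $-1$. So the cotwist of $f_*$ is $(1)[-2]$.

The functors $f_*,f^*,f^!$ preserve complexes with finite-dimensional cohomology. They also preserve perfect complexes, because $B$ is perfect over $A$. Hence the adjunctions and both computations descend to the two quotients in Theorem \ref{thm:quot}, where $f_*$ becomes $i_*$ and $j_*$.
\end{proof}

\section{Construction of the perverse schober}\label{sec:construct}

Put $\Theta=\ST_{\mcO_X}\circ\,((-)\otimes\mcO_X(1))$. We prove the following in Section \ref{sec:orlov}.

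\begin{thm}\label{thm:orlov}
We have $\psi\Theta\simeq\tau\psi$, and $\psi$ is an equivalence.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
By Section \ref{sec:review}, Proposition \ref{prop:sph} and Theorem \ref{thm:orlov}, the functors $S_p$ are spherical, with twists
\[
T_1=\ST_{\mcO_X},\qquad T_\infty=(-)\otimes\mcO_X(1),\qquad T_0=\psi^{-1}\tau\psi\simeq\Theta.
\]
Thus $T_1T_\infty T_0^{-1}\simeq\id$.

Derived categories of varieties are idempotent complete, and so is $\HMF(W|_{\bC^{n+1}})$. Indeed, the closed degree-zero endomorphisms of a graded matrix factorization form a finite-dimensional algebra. So an idempotent up to homotopy lifts to a strict one, which splits because graded projective modules are free.

We have obtained a schober $\fP$ satisfying (2), with local system (\ref{eq:LS}). Assigning $\psi$ to the free generator $\gamma$ as in Section \ref{ss:schober} gives (1).
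\end{proof}

\section{Decategorification}\label{sec:decat}

\subsection{Intersection complex}
Perverse sheaves on a disk, singular only at its center $p$, are equivalent to diagrams of finite-dimensional vector spaces
\[
u_p\colon D\to D_p,\qquad v_p\colon D_p\to D
\]
with $\id-v_pu_p$ invertible \cite{Bei, GMV}. Here $D$ is the nearby fiber and $\id-v_pu_p$ is the monodromy. A perverse extension of $L$ to $\bP^1$ is thus given by one such diagram at each puncture.

\begin{lem}\label{lem:IC}
If every $u_p$ is surjective and every $v_p$ is injective, then the extension is $\IC(L)$.
\end{lem}

\begin{proof}
Subobjects supported at $p$ are the subspaces of $\ker v_p$. Quotients supported at $p$ are the quotients of $\operatorname{coker}u_p$. The intersection complex is the unique extension with no nonzero subobject or quotient supported at the punctures \cite[Corollaire 1.4.25]{BBD}.
\end{proof}

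\subsection{Hilbert polynomials}
Write $K(-)$ for the Grothendieck group tensored with $\bQ$, and put $h(t)=\chi(\mcO_X(t))$, a polynomial of degree $n$. Consider the span of all $[\mcO_X(m)]$ in $K(X)$. The Koszul complex of $n+1$ linear forms with no common zero on $X$ shows that the classes with $1\le m\le n+1$ already span it. The Chern character maps it onto $\Lambda_H(X)$. The Hilbert polynomial maps it onto $\bQ[t]_{\le n}$, the span of the translates of $h$. Both targets have dimension $n+1$, so both maps are isomorphisms. The same applies to $C$, and we identify
\[
\Lambda_H(X)=\bQ[t]_{\le n}\subset K(X),\qquad\Lambda_H(C)=\bQ[t]_{\le n-1}\subset K(C).
\]
At the point $0$ we use the map
\[
\iota\colon\Lambda_H(C)\oplus\bQ\to K(\Dsg(B)),\qquad(q,c)\mapsto\psi_C(q)+c\,[k(-1)].
\]

The \emph{decategorification} of $\fP$ in \cite[Section 6.2]{KO} has
\[
D=\Lambda_H(X),\quad D_\infty=\Lambda_H(C),\quad D_1=\bQ,\quad D_0=\Lambda_H(C)\oplus\bQ.
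\]
The map $v_p$ is induced by $S_p$. The map $u_p$ is induced by $S_p^R$ if $\epsilon_p=1$ and by $S_p^L$ if $\epsilon_p=-1$, so that $\id-v_pu_p$ is the monodromy of $L$. The next proposition shows that these maps are well defined, and computes them.

\begin{prop}\label{prop:table}
The map $\iota$ is injective. For $g\in\bQ[t]_{\le n}$, $q\in\bQ[t]_{\le n-1}$ and $c\in\bQ$, we have
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
p&u_p(g)&v_p\\ \hline
\infty&g(t)-g(t+1)&q\mapsto q(t)\\
1&g(0)&c\mapsto c\,h(t)\\
0&\bigl(g(t)-g(t-1),\ g(0)\bigr)&(q,c)\mapsto q(t)+(-1)^nc\,h(t-1).
\end{array}
\]
\end{prop}

\begin{proof}
The functor $i_*$ preserves Hilbert polynomials, and $i^*$ sends $g$ to $g(t)-g(t-1)$. Since $i^!=i^*(1)[-1]$ and $S_1^R=\dR\Gamma$, the first two rows follow.

By (\ref{eq:van}) and $\dR\Gamma(\mcO_X)=\bC\oplus\bC[-n]$, the cohomology of $\Gamma_{\ge1}\mcO_X(-1)$ consists of $A(-1)$ in degree $0$ and $k(-1)$ in degree $n$. Hence $\psi(\mcO_X(-1))\simeq k(-1)[-n]$. Together with $j_*\psi_C\simeq\psi\,i_*$, this gives the formula for $v_0=\psi^{-1}j_*\iota$. As $\deg q<\deg h$, the map $v_0$ is injective, and therefore so is $\iota$.

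It remains to compute $S_0^L=j^*\psi$, and it suffices to do so on $\mcO_X(m)$ with $m\ge1$. By (\ref{eq:van}) and the restriction sequence of $C$,
\[
\Gamma_{\ge1}\mcO_X(m)=A(m)_{\ge1}=:M,\qquad\Gamma_{\ge1}\mcO_C(m)=B(m)_{\ge1}.
\]
Since $\ell$ acts injectively on $M$, we have $j^*M=M/\ell M$. The kernel of the surjection $M/\ell M\to B(m)_{\ge1}$ is $\ell A_m$, placed in internal degree $1$. Its dimension is $h(m)$ by (\ref{eq:van}). Thus
\[
[j^*\psi\,\mcO_X(m)]=[\psi_C\,i^*\mcO_X(m)]+h(m)\,[k(-1)],
\]
which is the formula for $u_0$ at $g(t)=h(t+m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
In the table, each $v_p$ is injective because $\deg h=n$. Each $u_p$ is surjective, because the first difference of a polynomial and its value at $0$ can be prescribed freely. By Lemma \ref{lem:IC}, the decategorification is $\IC(L)$.

The Euler form on $\Lambda_H(X)$ is invariant under monodromy. It is nondegenerate, since $\chi(\mcO_X(-m),g)=g(m)$. Hence $L\simeq L^\vee$, and the Verdier dual $\IC(L^\vee)$ of $\IC(L)$ is isomorphic to $\IC(L)$.
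\end{proof}

\begin{rmk}\label{rmk:compare}
We compare conventions with \cite[Section 6.2]{KO}.
\begin{enumerate}
\item There the space $D_0$ is embedded by means of Orlov's decomposition. In our notation this decomposition is $\langle\psi_CD^b(C),k(-1)\rangle$, up to a power of $\tau$, which explains the definition of $\iota$. The power does not matter: the image of $\iota$ is $j^*\psi\,\Lambda_H(X)$, which is $\tau$-stable by Theorem \ref{thm:orlov}.
\item Numerical Grothendieck groups give the same diagrams. Indeed, a nonzero class in $\Lambda_H(X)$ has nonzero Hilbert polynomial, the maps $v_p$ are injective, and functors with both adjoints preserve numerically trivial classes.
\item For $n=1$, our $\Lambda_H(C)$ is the line $\bQ\cdot1\subset H^0(C,\bQ)$. The failure of (3) noted in \cite[Remark 6.8]{KO} occurs when all of $H^0(C,\bQ)$ is used.
\item The three punctures are treated separately, so $i$ and $j$ may also come from different hyperplanes.
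\end{enumerate}
\end{rmk}

\section{Orlov equivalences via the monodromy relation}\label{sec:orlov}

We prove Theorem \ref{thm:orlov}, beginning with the relation.

\begin{lem}\label{lem:relation}
There is an isomorphism $\psi\Theta\simeq\tau\psi$.
\end{lem}

\begin{proof}
Represent $F\in D^b(X)$ by a bounded below complex of injectives, and put $V=\dR\Gamma(F)$. Multiplication is a map of complexes
\[
\mu\colon V\otimes A\to\Gamma_{\ge0}F,
\]
strictly natural in $F$. In internal degree $0$ it is the identity of $V$, so $\Cone(\mu)\simeq\Cone(\mu_{\ge1})$. By (\ref{eq:van}), the part $\mu_{\ge1}$ in positive internal degrees is $\Gamma_{\ge1}$ applied to the evaluation $V\otimes\mcO_X\to F$. We obtain a functorial triangle
\[
V\otimes A\to\Gamma_{\ge0}F\to\Gamma_{\ge1}\ST_{\mcO_X}(F).
\]
Its first term is perfect, so its second arrow is invertible in $\Dsg(A)$. Now take $F=E(1)$ and use $\Gamma_{\ge0}(E(1))=(\Gamma_{\ge1}E)(1)$.
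\end{proof}

\begin{lem}\label{lem:one}
For every $E\in D^b(X)$, the functor $\psi$ is bijective on $\Hom(\mcO_X,E)$.
\end{lem}

\begin{proof}
Put $M=\Gamma_{\ge1}E$. For a module $N$ living in degrees $\ge1$, sheafification gives $\Hom^*(N,M)\simeq\Hom^*(\widetilde N,E)$. This is clear for $N=A(-m)$ with $m\ge1$, and follows in general from a free resolution. It applies to $\Gamma_{\ge1}\mcO_X$, which is $\fm$ by (\ref{eq:van}). So it remains to show that
\begin{equation}\label{eq:quot}
\Hom(\fm,M)\to\Hom_{\Dsg(A)}(\fm,M)
\end{equation}
is bijective.

We have $A\simeq\dR\Hom_Q(A,Q)(-n-2)[1]$. Adjunction and the Koszul resolution of $k$ over $Q$ then give
\[
\dR\Hom_A(k,A)\simeq\dR\Hom_Q(k,Q)(-n-2)[1]\simeq k[-n-1].
\]
By the sequence $0\to\fm\to A\to k\to0$, it follows that $\Hom^*(\fm,A(m))=0$ for $m<0$.

For a perfect complex $G$, let $G'\subset G$ be the subcomplex generated by the elements of internal degree $\le0$. The terms of $G/G'$ are sums of modules $A(m)$ with $m<0$, and those of $G'$ are sums of modules $A(m)$ with $m\ge0$. Since $M$ lives in internal degrees $\ge1$, we find:
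\begin{enumerate}
\item[(a)] every morphism $\fm\to G$ factors through $G'$;
\item[(b)] $\Hom^*(G',M)=0$.
\end{enumerate}

A morphism in the kernel of (\ref{eq:quot}) factors through a perfect complex, so it vanishes by (a) and (b). A morphism in the target has the form $s^{-1}\alpha$, where $\alpha\colon\fm\to M'$ is a morphism and $M\xrightarrow{s}M'\to G$ is an exact triangle with $G$ perfect. By (a), the composite $\fm\to M'\to G$ comes from some $\beta\colon\fm\to G'$. By (b), the inclusion $G'\to G$ lifts to some $\lambda\colon G'\to M'$. Then $\alpha-\lambda\beta$ factors through $s$, while $\lambda\beta$ is zero in $\Dsg(A)$. Hence $s^{-1}\alpha$ is in the image of (\ref{eq:quot}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orlov}]
Let $\mcT\subset D^b(X)$ be the thick subcategory of objects $F$ such that $\psi$ is bijective on $\Hom^*(F,E)$ for all $E$. It contains $\mcO_X$ by Lemma \ref{lem:one}. Moreover,
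\[
F\in\mcT\iff\Theta F\in\mcT\iff F(1)\in\mcT.
\]
The first equivalence follows from Lemma \ref{lem:relation}, as $\Theta$ and $\tau$ are invertible. The second holds because the cone of $F(1)\to\Theta F$ is a finite sum of shifts of $\mcO_X$. So $\mcT$ contains every $\mcO_X(m)$. Since $X$ is smooth, these split-generate $D^b(X)$. Hence $\psi$ is fully faithful.

The essential image of $\psi$ is therefore a triangulated subcategory. It is stable under $\tau^{\pm1}$ by Lemma \ref{lem:relation}, and it contains $k\simeq\fm[1]=\psi(\mcO_X)[1]$. So it contains all complexes with finite-dimensional cohomology. For any $N\in\gr A$, the cones of the maps
\[
N\leftarrow N_{\ge1}\to\Gamma_{\ge1}\widetilde N
\]
are such complexes, because their sheafifications vanish. Thus $N$ is in the essential image, and $\psi$ is an equivalence.
\end{proof}

\begin{thebibliography}{KMV11}

\bibitem[Add16]{Add}
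N.~Addington, New derived symmetries of some hyperk\"ahler varieties, \emph{Algebr. Geom.} 3 (2016), 223--260.

\bibitem[AL17]{AL}
R.~Anno and T.~Logvinenko, Spherical DG-functors, \emph{J. Eur. Math. Soc.} 19 (2017), 2577--2656.

\bibitem[Bar20]{Bar}
F.~Barbacovi, On the composition of two spherical twists, arXiv:2006.06016.

\bibitem[BBD82]{BBD}
A.~Beilinson, J.~Bernstein and P.~Deligne, Faisceaux pervers, \emph{Ast\'erisque} 100 (1982).

\bibitem[Bei87]{Bei}
A.~Beilinson, How to glue perverse sheaves, in \emph{$K$-theory, arithmetic and geometry}, Lecture Notes in Math. 1289, Springer, 1987, 42--51.

\bibitem[BFK12]{BFK12}
M.~Ballard, D.~Favero and L.~Katzarkov, Orlov spectra: bounds and gaps, \emph{Invent. Math.} 189 (2012), 359--430.

\bibitem[BFK19]{BFK19}
M.~Ballard, D.~Favero and L.~Katzarkov, Variation of geometric invariant theory quotients and derived categories, \emph{J. Reine Angew. Math.} 746 (2019), 235--303.

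\bibitem[Buc21]{Buc}
R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[Don19a]{DonA}
W.~Donovan, Perverse schobers and wall crossing, \emph{Int. Math. Res. Not.} (2019), 5777--5810.

\bibitem[Don19b]{DonB}
W.~Donovan, Perverse schobers on Riemann surfaces: constructions and examples, \emph{Eur. J. Math.} 5 (2019), 771--797.

\bibitem[Dri04]{Dri}
V.~Drinfeld, DG quotients of DG categories, \emph{J. Algebra} 272 (2004), 643--691.

\bibitem[Eis80]{Eis}
D.~Eisenbud, Homological algebra on a complete intersection, with an application to group representations, \emph{Trans. Amer. Math. Soc.} 260 (1980), 35--64.

\bibitem[Gal13]{Gal}
L.~Galinat, Orlov's equivalence and maximal Cohen--Macaulay modules over the cone of an elliptic curve, arXiv:1302.1383.

\bibitem[GMV96]{GMV}
S.~Gelfand, R.~MacPherson and K.~Vilonen, Perverse sheaves and quivers, \emph{Duke Math. J.} 83 (1996), 621--643.

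\bibitem[KMV11]{KMV}
B.~Keller, D.~Murfet and M.~Van den Bergh, On two examples by Iyama and Yoshino, \emph{Compos. Math.} 147 (2011), 591--612; arXiv:0803.0720.

\bibitem[KO22]{KO}
N.~Koseki and G.~Ouchi, Perverse schobers and Orlov equivalences, arXiv:2201.05902.

\bibitem[KS14]{KS}
M.~Kapranov and V.~Schechtman, Perverse schobers, arXiv:1411.2772.

\bibitem[Miy91]{Miy}
J.~Miyachi, Localization of triangulated categories and derived categories, \emph{J. Algebra} 141 (1991), 463--483.

\bibitem[Orl09]{Orl}
D.~Orlov, Derived categories of coherent sheaves and triangulated categories of singularities, in \emph{Algebra, arithmetic, and geometry, Vol.~II}, Progr. Math. 270, Birkh\"auser, 2009, 503--531; arXiv:math/0503632.

\bibitem[Seg16]{Seg}
E.~Segal, All autoequivalences are spherical twists, arXiv:1603.06717.

\bibitem[Ser55]{Ser}
J.-P.~Serre, Faisceaux alg\'ebriques coh\'erents, \emph{Ann. of Math.} 61 (1955), 197--278.

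\bibitem[ST01]{ST}
P.~Seidel and R.~Thomas, Braid group actions on derived categories of coherent sheaves, \emph{Duke Math. J.} 108 (2001), 37--108.

\bibitem[Ued12]{Ued}
K.~Ueda, Hyperplane sections and stable derived categories, arXiv:1207.1167.

\end{thebibliography}

\end{document}
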